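\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\overline{\varepsilon}}
\newcommand{\TV}{d_{TV}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{Consistent estimation for Markov chains\\ under a fixed proportion of outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary Markov chain is observed at $n$ times, and each observation is replaced by an outlier with probability $\eps$. For independent data this causes an error of order $\eps$ that no estimator can avoid, and the known risk bounds for dependent data contain a similar term. We show that for Markov chains this term can be removed. When the outliers have a common unknown distribution, the stationary distribution is identifiable for every $\eps<1$, on a general state space, provided the chain is reversible and not i.i.d., or satisfies a mild rank condition. We build an estimator that satisfies an oracle inequality with no additive contamination term. On $J$ states and for $\eps\geq1/2$, the minimax risk in total variation is of order $1\wedge\sqrt{J/(n(1-\eps)^6)}$. The invariant density of a Langevin diffusion is estimated at the rate known for clean log-concave samples, up to logarithms. When the outliers take completely arbitrary values, almost every finite reversible chain can still be estimated consistently if $\eps$ is a small constant. The rate is then $n^{-1/2+C/\log(1/\eps)}$, and this form of the exponent cannot be improved.
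\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be a stationary Markov chain with invariant distribution $\pi$. We observe a sequence $Y_1,\dots,Y_n$ in which every $X_i$ has been replaced, independently and with probability $\eps$, by an outlier $Z_i$. We do not know $\eps$, the positions of the outliers or their distributions, and we want to estimate $\pi$.

For independent observations this is the model of Huber \cite{huber}, and its limits are well understood. Two distributions at total variation distance at most $\eps/(1-\eps)$ can be contaminated so as to produce the same data. The minimax risk therefore contains a term that does not decrease with $n$; see Chen, Gao \& Ren \cite{cgr} and Liu \& Gao \cite{liugao}. Replacement outliers in time series were studied by Martin \& Yohai \cite{my}, who analysed the bias they cause. Lecestre \cite{lecestre} extended the $\rho$-estimators of Baraud \& Birg\'e \cite{bb} to mixing processes. His bound for the squared Hellinger risk is the sum of an approximation term, a dimension term, a dependence term and the contamination rate $\eps$ (Corollary 1 in \cite{lecestre}). In that work dependence is a nuisance, and the goal is to do as well as with an independent sample.

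We show that with a Markov chain one can do much better. Given the value of a clean observation, its two neighbours are independent. Given the value of an outlier, they remain as dependent as they were before. The dependence left between the neighbours of the observations that fall near a point $y$ thus reveals what proportion of these observations are outliers. No assumption on the size or the shape of the outliers is involved.

We first consider outliers with a common distribution, as in Huber's model. Theorem \ref{th:id} shows that the law of three consecutive observations determines the chain for every $\eps<1$, outside a degenerate family of chains that includes the i.i.d.\ ones. Theorem \ref{th:main} is an oracle inequality for an arbitrary finite model, in which contamination only replaces $n$ by $n(1-\eps)^6$. Theorem \ref{th:low} shows that the power $6$ is exact. In the minimax sense, a finite chain can thus be recovered if and only if the number of clean observations is of larger order than $n^{5/6}$. We apply this to the Langevin diffusions considered in \cite{lecestre}.

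The model of \cite{lecestre} also allows each $Z_i$ to have its own distribution. The outliers may then be any fixed sequence, for instance a path of another Markov chain, and there is one nuisance parameter per observation. In this case our first estimator has a bias of order $\eps^2$ instead of $\eps$. For finite chains, Theorem \ref{th:obl} removes the bias altogether: under a spectral condition, the chain can be estimated at the rate $n^{-1/2+C/\log(1/\eps)}$ when $\eps$ is below a positive constant. Theorem \ref{th:obllow} gives a lower bound of the same form.

Dependence is known to help identification in other latent variable problems. If the state space is finite, the transition matrix is invertible and the outliers are i.i.d., then $(Y_i)$ is a hidden Markov model covered by Allman, Matias \& Rhodes \cite{amr} and Gassiat, Cleynen \& Robin \cite{gcr}. That case of Theorem \ref{th:id} essentially follows from their results, and we borrow from them the use of three consecutive observations. Hu \& Shum \cite{hushum} treat continuous hidden states under injectivity assumptions, which we do not need. Closest in spirit is the work of Gassiat, Le Corff \& Leh\'ericy \cite{gll}, who use dependence to remove an additive noise of unknown law. Consistency under a fixed proportion of outliers is also known in linear regression, when the outliers are additive and independent of the design (Bhatia \emph{et al.} \cite{bhatia}). A different model of Markovian poisoning is studied by Lacour \& Vandekerkhove \cite{lv}. We know of no earlier counterpart of Theorems \ref{th:main} to \ref{th:obllow}.

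Section \ref{sec:main} contains the first estimator and its properties. Section \ref{sec:langevin} deals with diffusions and Section \ref{sec:obl} with arbitrary outlier values. All proofs are in the appendix.

\textbf{Notation.} We write $[k]=\{1,\dots,k\}$. The Euclidean norm is $|\cdot|$, the operator norm of a matrix is $\|\cdot\|$, the $\ell_1$-norm is $\|\cdot\|_1$ and the total variation distance is $\TV$. Measures on a finite set are row vectors, functions are column vectors, and $\one$ is the constant function. The letters $C$ and $c$ stand for positive constants whose value may vary between occurrences.

\section{The estimator and its risk bound}\label{sec:main}

Let $\mathbf X=(X_i)$ be a stationary Markov chain on a standard Borel space $\X$, with kernel $P$ and invariant distribution $\pi$. Let $E_1,\dots,E_n$ be Bernoulli variables with parameter $p=1-\eps>0$, and let $Z_i$ have distribution $G_i$. We assume that $\mathbf X,E_1,\dots,E_n,Z_1,\dots,Z_n$ are mutually independent, and we observe
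\begin{equation}\label{eq:model}
Y_i=X_i\ \text{ if }E_i=1,\qquad Y_i=Z_i\ \text{ if }E_i=0,\qquad i\in[n].
\end{equation}
The contamination is called \emph{homogeneous} if all the $G_i$ are equal to some $G$. We write $\Pi f=\pi(f)\one$ and $\gamma=1-\|P-\Pi\|_{L^2(\pi)\to L^2(\pi)}$.

\subsection{Separating the chain from the outliers}

Choose a measurable map $\varphi:\X\to\R^r$ with $|\varphi|\le1$, and let $\Phi=(1,\varphi)\in\R^{r+1}$. Set
\[
h_-(x)=\E[\varphi(X_1)\mid X_2=x],\quad h_+(x)=\E[\varphi(X_3)\mid X_2=x],\quad \Sigma=\operatorname{Cov}(\varphi(X_1),\varphi(X_3)).
\]
We work in one of the following two settings. Each defines a closed cone $\B$ of square matrices of size $r+1$ and a number $\sigma\in[0,1]$.
\begin{itemize}
\item \emph{General setting.} $\B$ is the set of matrices of rank at most one, $r\ge2$, and $\sigma$ is the second singular value of $\Sigma$.
\item \emph{Reversible setting.} The chain is reversible, $\B=\{bb^\top;\,b\in\R^{r+1}\}$, and $\sigma$ is the largest eigenvalue of $\Sigma$. Here $h_-=h_+$ and $\Sigma$ is the covariance matrix of $h_+(X_2)$.
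\end{itemize}
The number $\sigma$ measures the dependence that can be seen through $\varphi$. For a measurable set $A$ let
\[
N(A)=\E\left[\Phi(Y_1)\Phi(Y_3)^\top\mathbf 1_A(Y_2)\right].
\]

\begin{lemma}\label{lem:sep}
Under homogeneous contamination, with $f_\pm=(1,\,ph_\pm+\eps G(\varphi))$,
\begin{equation}\label{eq:dec}
N(A)=p\int_A f_-f_+^\top\,d\pi+\eps G(A)\,N(\X).
\end{equation}
Moreover, for all $t\in\R$ and all $B,B'\in\B$,
\begin{equation}\label{eq:sep}
\|tN(\X)+B-B'\|\ge |t|\,p^2\sigma/4 .
\end{equation}
\end{lemma}

See Section \ref{sec:psep} for the proof. On a small set $A$, the first term of \eqref{eq:dec} is close to $\B$. By \eqref{eq:sep} it cannot be confused with the second term. This leads to the next result, which needs no mixing and no smoothness.

\begin{theorem}\label{th:id}
Assume that the contamination is homogeneous and that one of the following holds:
\begin{enumerate}
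\item the chain is reversible and not i.i.d.;
\item the operator $P^2-\Pi$ has rank at least two on $L^2(\pi)$.
\end{enumerate}
Then the law of $(Y_1,Y_2,Y_3)$ determines $\eps$, the measure $\eps G$ and the law of $\mathbf X$, among all homogeneously contaminated stationary Markov chains.
\end{theorem}

The proof is in Section \ref{sec:pid}. Apart from i.i.d.\ sequences, the theorem leaves out only non-reversible chains for which $P^2-\Pi$ has rank at most one. A three-state example in the same section shows that the conclusion can fail for such a chain.

\subsection{The procedure}

Let $\M$ be a finite set of probability distributions on $\X$, typically a net of a larger model. Let $\mathscr A$ consist of $\X$ and of the sets $\{q>q'\}$, where $q$ and $q'$ are densities of elements of $\M$ with respect to a common dominating measure. Let $\mathscr I$ be a partition of $\X$ into $J$ measurable cells. For $n\ge3$ define
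\[
\hat N(A)=\frac1{n-2}\sum_{i=2}^{n-1}\Phi(Y_{i-1})\Phi(Y_{i+1})^\top\mathbf 1_A(Y_i),
\]
and let $\hat\mu(A)$ be the top left entry of this matrix, that is, the empirical frequency of $A$. The estimator is built in three steps.
\begin{enumerate}
\item For a set $A$, let $\hat g(A)$ be the smallest minimizer over $[0,\hat\mu(A)]$ of
\[
g\mapsto\inf_{B\in\B}\|\hat N(A)-g\hat N(\X)-B\|.
\]
It estimates the mass $\eps G(A)$ of the outliers.
\item Estimate the clean mass $p\pi(A)$ by $\hat m(A)=\sum_{I\in\mathscr I}[\hat\mu(A\cap I)-\hat g(A\cap I)]$.
\item Let $\hat\pi$ minimize $Q\mapsto\max_{A\in\mathscr A}|\hat m(A)-\hat m(\X)Q(A)|$ over $\M$.
\end{enumerate}
The last step is the minimum distance method of Yatracos \cite{yatracos}. The procedure uses none of $\eps$, $\sigma$ and $\gamma$.

\subsection{Main result}

Define
\[
D=rJ+\log|\mathscr A|,\qquad V=\frac12\sum_{\pm}\int\big|h_\pm-\E_\pi[h_\pm\mid\mathscr I]\big|^2d\pi ,
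\]
and note that $|\mathscr A|\le|\M|^2+1$.

\begin{theorem}\label{th:main}
Assume that $\sigma>0$ and $\gamma>0$. There is a universal constant $C$ such that, under homogeneous contamination,
\begin{equation}\label{eq:main}
\E\left[\TV(\pi,\hat\pi)\right]\le3\,\TV(\pi,\M)+\frac C\sigma\left[V+\sqrt{\frac{D}{\gamma\,n\,p^6}}\,\right].
\end{equation}
For arbitrary $G_1,\dots,G_n$, the same bound holds with $\eps^2/p^3$ added inside the brackets. If moreover at most $\alpha n$ of the $Y_i$ are modified in any way, possibly depending on the data, it holds with the further term $\alpha/p^3$ inside the brackets.
\end{theorem}

Section \ref{sec:pmain} contains the proof. The right-hand side of \eqref{eq:main} does not involve $G$, and it involves $\eps$ only through the effective sample size $np^6$. No model for the kernel is required. The kernel enters through $\sigma$, $\gamma$ and $V$, and $V$ is a \emph{squared} approximation error, so that little regularity of $h_\pm$ is needed. The bound has to deteriorate as $\sigma\to0$, since consistency is impossible for i.i.d.\ data.

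The squared Hellinger distance is at most $\TV$, so \eqref{eq:main} also bounds the risk considered in \cite{lecestre}. The bound given there does not require the Markov property and can be smaller than ours when $\eps$ is very small, but it never falls below the order $\eps$. Some structure such as the Markov property is necessary for \eqref{eq:main}. For instance, a hidden Markov model with unrestricted emission distributions is again such a model after homogeneous contamination.

\subsection{The case of a finite state space}

Suppose that $|\X|=J$. Take the partition into singletons and let $\M$ be a fine net of the simplex. Then $V=0$ and $|\mathscr A|\le2^J$, so under homogeneous contamination the risk is at most $C\sigma^{-1}\sqrt{rJ/(\gamma np^6)}$. The dependence on $J$, $n$ and $p$ is optimal.

\begin{theorem}\label{th:low}
Let $J$ be even, let $\X=[J/2]\times\{-1,1\}$ and $\varphi(j,e)=e$, and let $p\le1/2$. Every estimator $\tilde\pi$, even one that knows $p$, satisfies
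\[
\sup\E\left[\TV(\pi,\tilde\pi)\right]\ge\frac18\left(1\wedge\sqrt{\frac J{np^6}}\right).
\]
The supremum is over homogeneous contaminations and over reversible chains with $\gamma\ge7/8$ and $\sigma\ge1/100$.
\end{theorem}

We prove this in Section \ref{sec:plow}. Over this class, uniformly consistent estimation is possible exactly when $np^6/J\to\infty$.

\section{Application to the invariant distribution of a diffusion}\label{sec:langevin}

As in Section 3 of \cite{lecestre}, let $(\xi_t)$ be a stationary solution of the Langevin equation
\[
d\xi_t=dB_t-\nabla U(\xi_t)\,dt
\]
in $\R^d$, where $U$ is of class $\mathcal C^2$ and $U''\ge\kappa I$ for some $\kappa>0$. Let $X_i=\xi_{i\Delta}$ for a fixed step $\Delta>0$. The invariant density is proportional to $e^{-2U}$.

\begin{corollary}\label{cor:langevin}
There are choices of $\varphi$, $\mathscr I$ and $\M$, depending only on $n$ and $d$, such that for all $n\geq 3$, all $\eps<1$ and every homogeneous contamination,
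\[
\E\left[\TV(\pi,\hat\pi)\right]\le\frac{C(U,d,\Delta)}{(1-\eps)^3}\;n^{-\frac2{d+4}}\log^{d+1}n .
\]
\end{corollary}

The choices are given in Section \ref{sec:plangevin}. Up to logarithms, $n^{-2/(d+4)}$ is the minimax rate in total variation for a log-concave density with clean i.i.d.\ observations (Kur, Dagan \& Rakhlin \cite{kur}). We obtain it in every dimension, even if nine observations out of ten are outliers. For comparison, Corollary 2 in \cite{lecestre} retains its rate only if $\eps$ tends to zero as a power of $n$.

\section{Outliers with arbitrary values}\label{sec:obl}

\subsection{The framework}

We now take $\X=[J]$ with $J\ge2$ and put no restriction on $G_1,\dots,G_n$. Point masses are allowed. By conditioning, our upper bound therefore holds for every outlier process $(Z_i)$ that is independent of $(X_i,E_i)_i$, whatever its own dependence.

\begin{assumption}\label{as}
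The matrix $P$ is irreducible and invertible. It has a simple real eigenvalue $\lambda\in(-1,1)$ such that every eigenvalue other than $1$ and $\lambda$ has modulus less than $|\lambda|$ and differs from $\lambda^2$. The right and left eigenvectors $u$ and $v$ for $\lambda$, normalized by $vu=1$, satisfy $\pi(x)+u(x)v(x)\neq0$ for all $x$.
\end{assumption}

For a reversible chain the last condition is automatic, because $u(x)v(x)\ge0$. The spectral conditions then hold outside the zero set of a polynomial. This polynomial is not identically zero on reversible matrices, since any $J-1$ small real numbers are the non-trivial eigenvalues of such a matrix. Hence Assumption \ref{as} holds for almost every reversible matrix, and on an open set containing these. It holds for every ergodic two-state chain that is not i.i.d.

\subsection{Estimation}

Let $\beps\in(0,1/2]$ be an upper bound on $\eps$. Let $\Theta$ be the compact set of triples $\theta'=(\pi',P',\eps')$, where $P'$ is a transition matrix, $\pi'$ is an invariant distribution of $P'$ and $0\le\eps'\le\beps$. Let $\mathscr C_L(\theta')$ be the convex hull of the laws of $(Y_1,\dots,Y_L)$ under $\theta'$ when $(Z_1,\dots,Z_L)$ ranges over the deterministic sequences. Let $\hat\nu_L$ be the empirical distribution of the $n-L+1$ words $(Y_i,\dots,Y_{i+L-1})$. We define $\hat\theta=(\hat\pi,\hat P,\hat\eps)$ as a measurable minimizer over $\Theta$ of
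\[
\theta'\mapsto\max_{2\le L\le n/2}J^{-L}\dist\big(\hat\nu_L,\mathscr C_L(\theta')\big),
\]
where $\dist$ refers to the $\ell_1$-norm.

\begin{theorem}\label{th:obl}
Let $\mathscr P$ be a compact set of matrices that satisfy Assumption \ref{as}. There is a constant $C=C(\mathscr P)$ such that for all $n\ge4$, all $\eps\le\beps\le1/C$, all $P\in\mathscr P$ and all $G_1,\dots,G_n$,
\[
\E\left[\|\hat P-P\|+\TV(\hat\pi,\pi)+|\hat\eps-\eps|\right]\le C\,n^{-\frac12+\frac C{\log(1/\beps)}} .
\]
\end{theorem}

The estimator is thus consistent when $\beps$ is a small constant. When $\beps=n^{-a}$, the bound equals $Ce^{C/a}n^{-1/2}$. The parametric rate therefore survives $n^{1-a}$ outliers for every $a>0$, whereas for independent data it survives only about $\sqrt n$ of them.

The proof, in Sections \ref{sec:pobl} and \ref{sec:pprop}, rests on the following idea. A joint cumulant of $(Y_i)$ at $k$ distinct times is $p^k$ times the cumulant of the chain plus $\eps^k$ times that of the outliers. We show that suitable cumulants of the chain of high order still determine $P$, with a sensitivity that decays only geometrically in $k$. For small $\eps$ they dominate anything the outliers can produce. The statistics we use are insensitive to the nuisance parameters up to order $k$, as in the higher-order orthogonal moments of Mackey, Syrgkanis \& Zadik \cite{msz}. Here $k$ has to grow like $\log n$. The main difficulty is then to keep the sign of the signal independent of the outliers, so that averaging over time cannot cancel it.

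\subsection{Optimality}

Consider the symmetric chain on $\{-1,1\}$ with $\E[X_1X_2]=\lambda$.

\begin{theorem}\label{th:obllow}
There are universal constants $\lambda_*\in(0,1)$ and $c>0$ such that, for all $n\ge1$ and $\eps\in(0,1/2]$, every estimator $\tilde\lambda$ satisfies
\[
\sup_{\lambda\in[\lambda_*/4,\lambda_*/2]}\ \sup_{G_1,\dots,G_n}\E|\tilde\lambda-\lambda|\ge c\,n^{-\frac12+\frac{\log2}{2\log(1/\eps)}} .
\]
\end{theorem}

The proof is in Section \ref{sec:pobllow}. These chains form a set $\mathscr P$ as in Theorem \ref{th:obl}. For small $\eps$, the minimax exponent over this set therefore differs from $1/2$ by a quantity of exact order $1/\log(1/\eps)$. In particular, homogeneous and arbitrary outliers lead to different rates. Some bound on $\eps$ is needed in Theorem \ref{th:obl}, since the lower bound is a constant for $\eps=1/2$.

We have not determined the sharp constant in the exponent. We also do not know whether Theorem \ref{th:obl} extends to all the chains of Theorem \ref{th:id}. On a general state space, our only result for arbitrary outlier values is the term $\eps^2$ in Theorem \ref{th:main}.

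\appendix

\section{Main results}

\subsection{Proof of Lemma \ref{lem:sep}}\label{sec:psep}

The pair $(E_2,Z_2)$ is independent of $(Y_1,X_2,Y_3)$. The event $\{E_2=0\}$ therefore contributes $\eps G(A)N(\X)$ to $N(A)$. Given $X_2$, the vectors $\Phi(Y_1)$ and $\Phi(Y_3)$ are independent, with means $f_-(X_2)$ and $f_+(X_2)$. This gives the contribution of $\{E_2=1\}$ and proves \eqref{eq:dec}.

We have $\operatorname{Cov}(\varphi(Y_1),\varphi(Y_3))=p^2\Sigma$, so
\[
N(\X)=T\begin{pmatrix}1&0\\0&p^2\Sigma\end{pmatrix}T^\top,\qquad T=\begin{pmatrix}1&0\\ \E\varphi(Y_1)&I\end{pmatrix},\qquad\|T^{-1}\|\le2,\quad\|\Sigma\|\le1 .
\]
Since $\B$ is a cone and $B,B'$ can be exchanged, it is enough to prove \eqref{eq:sep} for $t=1$. In the general setting, the third singular value of $N(\X)$ is at least $p^2\sigma/4$, while $B-B'$ has rank at most two. In the reversible setting, $N(\X)$ is positive semi-definite and its second eigenvalue is at least $p^2\sigma/4$. If $B'=b'b'^\top$, there is thus a unit vector $x$ orthogonal to $b'$ with $x^\top N(\X)x\ge p^2\sigma/4$. It satisfies $x^\top(B-B')x\ge0$, and \eqref{eq:sep} follows.

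\subsection{Proof of Theorem \ref{th:id}}\label{sec:pid}

In the first case $P\ne\Pi$, so some real function with $|\varphi|\le1$ has $\sigma=\operatorname{Var}_\pi(P\varphi)>0$. We use the reversible setting. In the second case there are bounded functions $\varphi_1,\dots,\varphi_4$ such that the matrix $(\operatorname{Cov}(\varphi_i(X_1),\varphi_{2+j}(X_3)))_{i,j\in[2]}$ is invertible. We use the general setting with a multiple of $(\varphi_1,\dots,\varphi_4)$, and again $\sigma>0$.

Consider a second contaminated chain, denoted with primes, for which $(Y_1,Y_2,Y_3)$ has the same law. Let $m,g,m',g'$ be the densities of $p\pi,\eps G,p'\pi',\eps'G'$ with respect to the law $\mu$ of $Y_2$. By \eqref{eq:dec},
\[
(g-g')N(\X)+m\,f_-f_+^\top-m'f'_-f_+'^{\top}=0\qquad\mu\text{-a.e.}
\]
The last two matrices belong to $\B$. This is clear in the general setting. In the reversible setting, the identity shows that $m'f'_-f_+'^\top$ is symmetric, and since $f'_-$ and $f'_+$ have first coordinate $1$, they are equal wherever $m'>0$. Now \eqref{eq:sep} gives $g=g'$. Hence $\eps G=\eps'G'$, $p=p'$ and $\pi=\pi'$. Finally,
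\[
\mathcal L(Y_1,Y_2)-\mu\otimes\mu=p^2\left[\mathcal L(X_1,X_2)-\pi\otimes\pi\right],
\]
which determines the law of $(X_1,X_2)$ and therefore that of the chain.

\medskip
\noindent\textbf{An exceptional chain.} On three states let $P=\one\pi+uv/20$ and $P'=\one\pi'+u'v'/20$, where
\begin{align*}
\pi&=\tfrac13(1,1,1),& u&=(1,0,-1)^\top,& v&=\tfrac16(-1,8,-7),\\
\pi'&=\tfrac15(1,2,2),& u'&=(2,0,-1)^\top,& v'&=\tfrac15(-1,8,-7).
\end{align*}
These are positive transition matrices with invariant distributions $\pi$ and $\pi'$. Under $(P,p,G)$, the probability of a word $y_1\dots y_n$ is the top left entry of $K_{y_1}\Lambda K_{y_2}\cdots\Lambda K_{y_n}$, where $\Lambda=\operatorname{diag}(1,1/20)$ and
\[
K_y=p\begin{pmatrix}\pi(y)&\pi(y)u(y)\\ v(y)&v(y)u(y)\end{pmatrix}+\eps G(y)I .
\]
The chain $P'$, with $p'=5p/6$ and $\eps'G'=\eps G+(p/6)\delta_1$, gives the same three matrices $K_y$. The two observed processes thus have the same law.

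\subsection{Proof of Theorem \ref{th:main}}\label{sec:pmain}

Let $N$ and $\mu=p\pi+\eps G$ refer to the homogeneous contamination with $G=n^{-1}\sum_iG_i$. Put
\[
e(A)=\|\hat N(A)-N(A)\|,\qquad S=\max_{A\in\mathscr A}\sum_{I\in\mathscr I}e(A\cap I).
\]
Then $|\hat\mu(A)-\mu(A)|\le e(A)$ and $e(\X)\le S$.

\emph{Step 1: one set.} Let $B(A)$ be the first term in \eqref{eq:dec}, let $b(A)$ be its distance to $\B$, and let $g=\eps G(A)$. Since $g\le\mu(A)$, the admissible value $g_1=g\wedge\hat\mu(A)$ satisfies $|g-g_1|\le e(A)$. For every $t$,
\begin{equation}\label{eq:t}
\hat N(A)-t\hat N(\X)=B(A)+(g-t)N(\X)+[\hat N(A)-N(A)]-t[\hat N(\X)-N(\X)] .
\end{equation}
Take $t=g_1$ and use $\|N(\X)\|\le2$. This shows that the minimum defining $\hat g(A)$ is at most $b(A)+3e(A)+\hat\mu(A)e(\X)$. Taking now $t=\hat g(A)$ in \eqref{eq:t} and using \eqref{eq:sep}, we get
\begin{equation}\label{eq:oneset}
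\tfrac14p^2\sigma\,|\hat g(A)-\eps G(A)|\le2b(A)+4e(A)+2\hat\mu(A)e(\X).
\end{equation}

\emph{Step 2: the bias.} Suppose that $\pi(A)>0$, and let bars denote averages over $A$ with respect to $\pi$. The matrix $p\pi(A)\bar f_-\bar f_+^\top$ belongs to $\B$, so
\[
b(A)\le p^3\int_A|h_--\bar h_-|\,|h_+-\bar h_+|\,d\pi\le\frac{p^3}2\sum_\pm\inf_{c\in\R^r}\int_A|h_\pm-c|^2d\pi .
\]
Hence $\sum_Ib(A\cap I)\le p^3V$ for every $A$. Summing \eqref{eq:oneset} over the sets $A\cap I$ gives
\[
\Delta:=\max_{A\in\mathscr A}|\hat m(A)-p\pi(A)|\le\frac{8pV}\sigma+\frac{25S}{p^2\sigma}.
\]

\emph{Step 3: selection.} For every $Q\in\M$, the criterion that defines $\hat\pi$ is within $2\Delta$ of $p\max_{\mathscr A}|\pi-Q|$. Therefore $\max_{\mathscr A}|\pi-\hat\pi|\le\TV(\pi,Q)+4\Delta/p$. Since $\TV(Q,\hat\pi)=\max_{\mathscr A}|Q-\hat\pi|$, we obtain
\begin{equation}\label{eq:det}
\TV(\pi,\hat\pi)\le3\,\TV(\pi,\M)+\frac{32V}\sigma+\frac{100S}{p^3\sigma}.
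\end{equation}

\emph{Step 4: the expectation of $S$.} Let $\mathscr N$ be a $1/4$-net of the unit sphere of $\R^{r+1}$ with at most $9^{r+1}$ points, so that $\|K\|\le2\max_{a,a'\in\mathscr N}a^\top Ka'$ for every matrix $K$. Let $\mathscr F$ be the set of functions
\[
F(x,y,z)=\sum_{I\in\mathscr I}\mathbf 1_{A\cap I}(y)\,(a_I^\top\Phi(x))\,(a_I'^\top\Phi(z)),\qquad A\in\mathscr A,\quad a_I,a_I'\in\mathscr N .
\]
Then $|F|\le2$, $\log|\mathscr F|\le CD$ and $S\le2\max_{\mathscr F}(\hat\nu F-\nu F)$. Here $\hat\nu$ is the empirical distribution of the $n-2$ triples, and $\nu$ is the law of a triple under homogeneous contamination by $G$.

We use Theorem 1 of Fan, Jiang \& Sun \cite{fjs}, which states the following. Let $(W_j)$ be a stationary Markov chain whose operator has norm at most $1-\gamma$ on centred square integrable functions, and let $F_j$ take values in $[a_j,b_j]$. Then $\sum_j(F_j(W_j)-\E F_j(W_j))$ is sub-Gaussian with variance proxy $\frac{2-\gamma}{4\gamma}\sum_j(b_j-a_j)^2$.

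We may write $Z_i$ as a function of $U_i$, where the $U_i$ are i.i.d.\ uniform variables. Split the triples into three families of consecutive disjoint triples. In each family the successive blocks of three variables $(X_i,E_i,U_i)$ form a stationary Markov chain. The norm of its operator on centred functions is the maximal correlation between two successive blocks, which is at most $1-\gamma$ by the Markov property. The sub-Gaussian maximal inequality then gives
\[
\E\max_{F\in\mathscr F}(\hat\nu F-\E\hat\nu F)\le C\sqrt{D/(\gamma n)} .
\]
Under homogeneous contamination $\E\hat\nu=\nu$, and \eqref{eq:main} follows from \eqref{eq:det}.

For arbitrary $G_i$, decompose $\E\hat\nu$ and $\nu$ according to which coordinates of the triple are outliers. The parts with no outlier agree. The parts with one outlier are linear in the $G_i$, so they agree up to $C/n$ in total variation. The remaining parts have mass at most $3\eps^2$. Hence $|\E\hat\nu F-\nu F|\le C(\eps^2+1/n)$. Lastly, modifying $\alpha n$ observations changes at most $3\alpha n$ triples, and thus changes $\hat\nu F$ by at most $36\alpha$. As \eqref{eq:det} holds for any data, this proves the last two assertions.

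\subsection{Proof of Theorem \ref{th:low}}\label{sec:plow}

Let $\delta=\frac12(1\wedge\sqrt{J/(np^6)})$. For $\omega\in\{-1,1\}^{J/2}$ define
\[
\pi_\omega(j,e)=\frac{1+\delta\omega_je}J,\quad a(j,e)=\frac{e\sqrt{1-\delta^2}}J,\quad u_\omega=\frac a{\pi_\omega},\quad P_\omega(x,y)=\pi_\omega(y)\Big(1+\frac{u_\omega(x)u_\omega(y)}8\Big).
\]
We have $\pi_\omega(u_\omega)=0$, $\pi_\omega(u_\omega^2)=1$ and $u_\omega^2\le3$. Hence $P_\omega$ is a reversible kernel with $\gamma=7/8$ and $\sigma=(1-\delta^2)/64\ge1/100$. Let $G_\omega=(1/J-p\pi_\omega)/(1-p)$. This is a probability distribution, and it makes every $Y_i$ uniform.

Given $Y_1,\dots,Y_{i-1}$, the law of $X_i$ has the form $\pi_\omega+r_ia$ with $r_1=0$, and the law of $Y_i$ is $1/J+pr_ia$. Here $r_{i+1}=\frac18\E[u_\omega(X_i)\mid Y_1,\dots,Y_i]$. Put $\bar p=p\sqrt{1-\delta^2}$. If $Y_i=(j,e)$, Bayes' formula and the identity $a^2/\pi_\omega-\pi_\omega=-2\delta\omega_je/J$ give
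\[
r_{i+1}=\frac18\cdot\frac{\bar pe+r_i(1-2p\delta\omega_je)}{1+\bar pe\,r_i}.
\]
Since $p,\delta\le1/2$, this map preserves $[-p/2,p/2]$, and on this interval its denominator is at least $7/8$ and its derivative is at most $1/4$ in absolute value. Changing the sign of $\omega_j$ changes its value by at most $p^2\delta/3$.

Let $\omega'$ differ from $\omega$ in coordinate $j$ only, and let $r_i'$ be computed with $\omega'$ from the same data. Then
\[
|r_i-r_i'|\le\frac{p^2\delta}3\sum_{l=1}^{i-1}4^{1-l}\,\mathbf 1\{Y_{i-l}\in\{j\}\times\{-1,1\}\},\qquad\text{so}\qquad\E_\omega(r_i-r_i')^2\le\frac{p^4\delta^2}J .
\]
The $\chi^2$-divergence between the two conditional laws of $Y_i$ is at most $2p^2(r_i-r_i')^2$. By the chain rule, the Kullback-Leibler divergence between the two laws of the sample is at most $2np^6\delta^2/J\le1/2$. Their total variation distance is therefore at most $1/2$. Each coordinate in which two sign vectors differ contributes $2\delta/J$ to the distance between the invariant distributions. Assouad's lemma gives the lower bound $\frac J2\cdot\frac\delta J\cdot\frac12=\frac\delta4$.

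\section{Diffusion processes}\label{sec:plangevin}

We prove Corollary \ref{cor:langevin}. Constants may depend on $U$, $d$ and $\Delta$, so we may assume that $n$ is large. We use three classical consequences of $U''\ge\kappa I$ (see \cite{bgl}). The chain is reversible with $\gamma\ge1-e^{-\kappa\Delta}$, the kernel $P$ does not increase Lipschitz constants, and $\pi$ has a bounded density $f$ with Gaussian tails.

We work in the reversible setting with $\varphi(x)=\tanh x_1$. The operator $P$ is the exponential of a self-adjoint generator, so it is injective and $\sigma=\operatorname{Var}_\pi(P\varphi)>0$. Let $R=\log n$ and $\delta=n^{-2/(d+4)}$. Let $\mathscr I$ consist of the complement of $[-R,R]^d$ and of a partition of this cube into equal cubes of side of order $\sqrt\delta$. The complement has mass at most $C/n$. Hence $V\le C\delta$ and $J\le CR^d\delta^{-d/2}$.

By Bronshtein's theorem \cite{bron}, the compact convex subsets of $[-R,R]^{d+1}$ have an $R\delta$-net for the Hausdorff distance whose cardinality has logarithm at most $C\delta^{-d/2}$. For such a set $K$ let $f_K(x)=\int\mathbf 1_K(x,t)e^t\,dt$. Let $\M$ consist of the distributions with densities proportional to the non-zero functions $f_K$, for $K$ in the net.

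The set $K=\{(x,t)\in[-R,R]^{d+1};\,t\le\log f(x)\}$ is convex, and $f_K=(f-1/n)_+\mathbf 1_{[-R,R]^d}$. Thus $\|f-f_K\|_{L^1}\le CR^d/n$. Let $K'$ be the closest element of the net. The symmetric difference of $K$ and $K'$ has volume at most $CR^{d+1}\delta$ by Steiner's formula, and $e^t\le e^{R\delta}\sup f$ on it. Therefore $\|f-f_{K'}\|_{L^1}\le CR^{d+1}\delta$, and $\TV(\pi,\M)\le CR^{d+1}\delta$. Finally, $D\le CR^d\delta^{-d/2}$ gives $\sqrt{D/n}\le CR^{d/2}\delta$. Theorem \ref{th:main} yields the result.

\section{Outliers with arbitrary values}

In Sections \ref{sec:pobl} and \ref{sec:pprop}, constants depend on $P$ only. Assumption \ref{as} is an open condition, and all the choices below remain valid for matrices close to $P$. By compactness the constants are therefore uniform over $\mathscr P$.

\subsection{Proof of Theorem \ref{th:obl}}\label{sec:pobl}

Let $\theta=(\pi,P,\eps)$ be the true parameter. For $\theta'\in\Theta$ put $q=(1-\eps')/(1-\eps)$, and let $\delta$ be the Euclidean distance between $(P',q)$ and $(P,1)$. The main step is the following deterministic bound.

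\begin{proposition}\label{prop}
There are a constant $C$ and an integer $L_0\ge2$ such that, if $\beps\le1/C$, then for all $\theta'\in\Theta$ and all $k\ge1$,
\[
\delta\le C^k\left[\dist\big(\mathscr C_{kL_0}(\theta),\mathscr C_{kL_0}(\theta')\big)+\beps^{\,k}+\delta^2\right].
\]
\end{proposition}

We condition on the $Z_i$. Then $\E\hat\nu_L\in\mathscr C_L(\theta)$. Consider two windows of length $L$ separated by $j$ sites, and the indicators that they equal a given word. By the geometric ergodicity of $P$, their covariance is at most $C|\lambda|^j$ times the probability of the word in the first window. The variances of the $J^L$ coordinates of $\hat\nu_L$ thus add up to at most $CL/n$ for $L\le n/2$. Consequently
\[
\xi:=2\max_{2\le L\le n/2}J^{-L}\|\hat\nu_L-\E\hat\nu_L\|_1\quad\text{satisfies}\quad\E\xi\le C\sum_L\sqrt{LJ^{-L}/n}\le Cn^{-1/2}.
\]
From now on $\theta'=\hat\theta$. By definition of $\hat\theta$, we have $\dist(\mathscr C_L(\theta),\mathscr C_L(\hat\theta))\le J^L\xi$ for $2\le L\le n/2$.

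Contamination moves the law of a pair by at most $2\beps$ in total variation, and $\pi$ is positive. The case $L=2$ and Proposition \ref{prop} therefore give a constant $C_1\ge2$ such that
\[
\delta\le C_1(\xi+\beps)\qquad\text{and}\qquad\delta\le C_1^k(\xi+\beps^{\,k}+\delta^2)\quad\text{whenever }kL_0\le n/2 .
\]
Assume that $\beps\le1/(8C_1^3)$ and let $k_n=\lceil\log n/(2\log(1/\beps))\rceil$. Then $k_nL_0\le n/2$ except for a bounded set of values of $n$, for which the theorem is trivial.

On the event $\{8C_1^{2k_n}\xi\le1\}$ we claim that $\delta\le2C_1^k(\xi+\beps^{\,k})$ for all $k\le k_n$. This holds for $k=1$. If it holds for some $k<k_n$, then
\[
C_1^{k+1}\delta\le2C_1^{2k+1}\xi+2(C_1^3\beps)^k\le1/2 .
\]
The quadratic term at order $k+1$ is then at most $\delta/2$, which proves the claim for $k+1$. Outside this event, $\delta\le CC_1^{2k_n}\xi$ because $\delta$ is bounded. Since $\beps^{\,k_n}\le n^{-1/2}$, we conclude that
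\[
\E\delta\le CC_1^{2k_n}n^{-1/2}\le Cn^{-1/2+\log C_1/\log(1/\beps)} .
\]
Finally $|\hat\eps-\eps|\le\delta$, and $(\hat\pi-\pi)(I-P)=\hat\pi(\hat P-P)$ gives $\TV(\hat\pi,\pi)\le C\delta$.

\subsection{Proof of Proposition \ref{prop}}\label{sec:pprop}

Let $\vartheta=(P',q)$ range over a small ball $\mathscr U$ centred at $\vartheta_0=(P,1)$ in the complex affine space $\{P';\,P'\one=\one\}\times\mathbb C$. The eigenvalues $1$ and $\lambda$ are simple. Hence $\pi,\lambda,u,v$ extend to holomorphic functions of $\vartheta$, real at real points, with $\pi\one=vu=1$. In this section we drop the prime, and these letters denote the values at $\vartheta$. For $j\ge1$,
\begin{equation}\label{eq:spec}
P^j=\one\pi+\lambda^juv+R^j,\qquad\text{where }R=P-\one\pi-\lambda uv .
\end{equation}
If $\mathscr U$ is small enough, there are constants $0<\rho<\rho_1<1$ such that $|\lambda|^2\le\rho$, $|\lambda|\ge\rho_1$ and $\|R^j\|\le C\rho^j$ on $\mathscr U$.

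\emph{Blocks.} To each site $i$ we attach a vector of variables $t_i=(t_i(x))_{x\in[J]}$, and we let $D(t_i)=\operatorname{diag}(1+qt_i(x))$. A monomial is called \emph{simple} if it has degree at most one in each vector $t_i$. A block consists of $\ell=4J+1$ consecutive sites. For $t=(t_1,\dots,t_\ell)$ define
\[
M(t)=D(t_1)PD(t_2)\cdots PD(t_\ell),\qquad a(t)=\frac{vM(t)u}{\pi M(t)\one}-\frac{(vM(t)\one)(\pi M(t)u)}{(\pi M(t)\one)^2}.
\]
Let $\mathscr T$ be the real span of the functionals that extract the Taylor coefficient at $t=0$ of a non-constant simple monomial. For $\tau\in\mathscr T$, the number $\tau a$ is a holomorphic function of $\vartheta$. We write $\partial_h$ for the derivative at $\vartheta_0$ in a real direction $h$.

\begin{lemma}\label{lem:imm}
There are a basis $\mathscr T_0$ of $\mathscr T$ and a constant $c_0>0$ such that $\tau a\ne0$ at $\vartheta_0$ for all $\tau\in\mathscr T_0$ and, for every real unit vector $h$,
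\[
\Big|\frac{\partial_h\lambda}\lambda\Big|\vee\max_{\tau\in\mathscr T_0}\Big|\frac{\partial_h(\tau a)}{\tau a}\Big|\ge3c_0 .
\]
\end{lemma}

Fix a state $x_0$ with $u(x_0)v(x_0)\ne0$. We shrink $\mathscr U$ so that $q$, $\pi(x_0)$, $u(x_0)$, $v(x_0)$ and the $\tau a$, $\tau\in\mathscr T_0$, are bounded away from zero.

\emph{Chains of blocks.} Take $k\ge3$ blocks with variables $t^1,\dots,t^k$, with $s$ time steps between the end of a block and the start of the next. Let
\[
H_\vartheta=\pi M(t^1)P^sM(t^2)\cdots P^sM(t^k)\one,\qquad A=\prod_i(1+\zeta t_i(z_i)),
\]
where the product runs over the $k\ell$ sites of the blocks, the states $z_i$ are arbitrary and $0\le\zeta\le2\beps$. Let $\tau_1$ extract the coefficient of $t_\ell(x_0)$, let $\tau_k$ extract that of $t_1(x_0)$, and let $\tau_2=\dots=\tau_{k-1}=\tau\in\mathscr T_0$. Put $\boldsymbol\tau=\tau_1\otimes\dots\otimes\tau_k$, where $\tau_b$ acts on $t^b$, and
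\[
K(\vartheta)=\boldsymbol\tau\left[A\log H_\vartheta\right].
\]
For $\zeta=0$ this is a linear combination of joint cumulants of the chain.

\begin{lemma}\label{lem:prod}
Let $\eta=(\rho^s+\beps)/\rho_1^s$. There is a constant $C$, independent of $k$, $s$, $\zeta$ and $(z_i)$, such that if $\eta\le1/C$, then on $\mathscr U$
\[
K=q^2\pi(x_0)u(x_0)v(x_0)\,\lambda^{s(k-1)}(\tau a)^{k-2}\,e^{\mathcal E},
\]
where $\mathcal E$ is holomorphic, real at real points, and $|\mathcal E|\le C\eta k$. Moreover $2^{-k}\le|H_\vartheta|\le2^k$ when all the variables $t_i(x)$ have modulus at most $1/C$.
\end{lemma}

\emph{The signal has a fixed sign.} If $\delta$ exceeds half the radius of $\mathscr U$, the proposition holds thanks to the term $\delta^2$. Otherwise, write the parameter associated with $\theta'$ as $\vartheta_0+\delta h$, with $h$ a real unit vector. By Lemma \ref{lem:prod} and Cauchy's estimate for $\mathcal E$,
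\[
\frac{\partial_hK}K=(k-2)\left(s\,\frac{\partial_h\lambda}\lambda+\frac{\partial_h(\tau a)}{\tau a}\right)+O(s+\eta k).
\]
For real $x,y$ we have $|x+y|\vee|2x+y|\ge(|x|\vee|y|)/3$. By Lemma \ref{lem:imm}, for any integer $s_0\ge1$ we can therefore choose $\tau\in\mathscr T_0$ and $s\in\{s_0,2s_0\}$, depending on $h$, so that the expression in parentheses has modulus at least $c_0$.

We fix $s_0$ large and then require $\beps$ to be small, so that Lemma \ref{lem:prod} applies and the term $O(\eta k)$ is at most $c_0k/4$ for both values of $s$. Then there is $k_0\ge3$ such that, for $k\ge k_0$, the ratio $\partial_hK/K$ has modulus at least one and its sign does not depend on $\zeta$ or $(z_i)$. By Lemma \ref{lem:prod}, $|K(\vartheta_0)|\ge c^k$, and the sign of $K(\vartheta_0)$ does not depend on $\zeta$ or $(z_i)$ either. Replacing $\boldsymbol\tau$ by $-\boldsymbol\tau$ if necessary, we get
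\begin{equation}\label{eq:signal}
\partial_hK\ge c^k\qquad\text{for all }\zeta\in[0,2\beps]\text{ and all }(z_i).
\end{equation}

\emph{A separating functional.} Place the $k$ blocks in a window of length $L=k(\ell+2s_0)$. For a measure $\nu$ on $[J]^L$ define
\[
\Gamma_\nu=\sum_y\nu(y)\prod_i\big(1+t_i(y_i)/p\big),\qquad F(\nu)=\boldsymbol\tau\left[\Gamma_\nu/H_{\vartheta_0}\right],
\]
where $p=1-\eps$ and the product runs over the sites of the blocks. The map $F$ is linear. By Cauchy's estimates and Lemma \ref{lem:prod}, $|F(\nu)|\le C^k\|\nu\|_1$.

Let $\nu'$ be the law of the window under $\theta'$ with deterministic outliers $(z_i)$, and let $\zeta=\eps'/p$. Integrating out the $E_i$ gives
\[
\Gamma_{\nu'}=\E\prod_i\big(1+qt_i(X_i)+\zeta t_i(z_i)\big).
\]
On the other hand $H_\vartheta=\E\prod_i(1+qt_i(X_i))$ for $\vartheta=\vartheta_0+\delta h$. Hence $\Gamma_{\nu'}-AH_\vartheta$ contains no simple monomial. The same is true of its product with any power series, so
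\[
F(\nu')=\boldsymbol\tau\left[AH_\vartheta/H_{\vartheta_0}\right].
\]
For fixed $A$, the right-hand side is holomorphic in $\vartheta\in\mathscr U$ and bounded by $C^k$. Its derivative at $\vartheta_0$ is that of $K$. Its value at $\vartheta_0$ is $\boldsymbol\tau A$, and $|\boldsymbol\tau A|\le(C\beps)^k$ because each $\tau_b$ vanishes on constants. Taylor's formula and \eqref{eq:signal} give
\[
F(\nu')\ge c^k\delta-(C\beps)^k-C^k\delta^2 .
\]
The same computation under $\theta$ gives $F(\nu)\le(C\beps)^k$. By linearity, these bounds extend to all $\nu'\in\mathscr C_L(\theta')$ and $\nu\in\mathscr C_L(\theta)$. Therefore, for $k\ge k_0$,
\[
c^k\delta\le C^k\left[\dist(\mathscr C_L(\theta),\mathscr C_L(\theta'))+\beps^{\,k}+\delta^2\right].
\]
Applying this with $kk_0$ blocks proves the proposition, with $L_0=k_0(\ell+2s_0)$.

\subsubsection{Proof of Lemma \ref{lem:imm}}

Let $\tilde\pi(x)=u(x)v(x)$ and $1\le j\le4J$. We compute the terms of $a$ that involve only $t=t_1$ and $t'=t_{1+j}$. The final factor $P^{\ell-1-j}$ of $M$ multiplies $a$ by $\lambda^{\ell-1-j}$, and $q$ only rescales the variables. We may thus compute with $M=D(t)P^jD(t')$ and $q=1$. Writing products of functions pointwise,
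\begin{align*}
\pi M\one&=1+\pi(t)+\pi(t')+\pi(tP^jt'),&vM\one&=v(t)+\lambda^jv(t')+O(tt'),\\
vMu&=\lambda^j\big(1+\tilde\pi(t)+\tilde\pi(t')\big)+v\big(tP^j(t'u)\big),&\pi Mu&=\lambda^j\pi(tu)+\pi(t'u)+O(tt').
\end{align*}
We expand $a$ using \eqref{eq:spec}, and put $w=q(\tilde\pi-\pi)$. The coefficient of $t_1(x)$ is $\lambda^{\ell-1}w(x)$. The coefficient of $t_1(x)t_{1+j}(y)$ is $\lambda^{\ell-1}w(x)w(y)+\lambda^{\ell-1-j}\beta_j(x,y)$, where
\begin{equation}\label{eq:beta}
\beta_j(x,y)=q^2R^j(x,y)\left[v(x)u(y)-\lambda^j\pi(x)\right]-2q^2\lambda^{2j}\pi(x)u(x)v(y).
\end{equation}

Let $\chi$ be the product of the characteristic polynomials of $R$ and $\lambda R$ at $\vartheta_0$. We have $\chi(0)=0$, so $\chi(X)^2=\sum_{j=1}^{4J}\chi_jX^j$ for some real $\chi_j$. By Assumption \ref{as}, $\chi(\lambda^2)\ne0$ at $\vartheta_0$. By the Cayley-Hamilton theorem, $\chi(R)^2$ and $\chi(\lambda R)^2$ vanish to second order at $\vartheta_0$. Hence
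\begin{equation}\label{eq:filter}
\sum_j\chi_j\beta_j(x,y)=-2\chi(\lambda^2)^2\,q^2\pi(x)u(x)v(y)+O(|\vartheta-\vartheta_0|^2).
\end{equation}
In particular some $\beta_j$ is non-zero at $\vartheta_0$, so the linear form $\tau\mapsto\tau a$ is non-zero there. Take a basis $\mathscr T_0$ outside its kernel. By compactness of the unit sphere, it remains to show that $h=0$ whenever $\partial_h\lambda=0$ and $\partial_h(\tau a)=0$ for all $\tau\in\mathscr T$.

For such an $h$ we have $\partial_hw=0$ and $\partial_h\beta_j=0$ for all $j\le4J$. By \eqref{eq:filter},
\begin{equation}\label{eq:uv}
\partial_h\left[q^2\pi(x)u(x)v(y)\right]=0\qquad\text{for all }x,y .
\end{equation}
Take $y=x$. Then both the product and the difference of $q\pi(x)$ and $q\tilde\pi(x)$ have zero derivative, which gives $(\pi(x)+\tilde\pi(x))\,\partial_h[q\pi(x)]=0$. By Assumption \ref{as}, $\partial_h[q\pi]=0$. Summing over $x$ yields $\partial_hq=0$, and then $\partial_h\pi=0$. By \eqref{eq:uv}, the matrix $uv$ has zero derivative.

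Now \eqref{eq:spec} and \eqref{eq:beta} give
\[
\left[v(x)u(y)-\lambda^j\pi(x)\right]\partial_h[P^j](x,y)=0,\qquad1\le j\le4J .
\]
For given $x,y$, the bracket vanishes for at most one $j$, because $0<|\lambda|<1$. If it does not vanish for $j=1$, then $\partial_hP(x,y)=0$. Otherwise $\partial_h[P^j](x,y)=0$ for $2\le j\le4J$. Let $\chi_P$ be the characteristic polynomial of $P$ at $\vartheta_0$. Since $\partial_h[P\chi_P(P)^2]=0$, we get $\chi_P(0)^2\,\partial_hP(x,y)=0$, and $\chi_P(0)\ne0$ because $P$ is invertible. In both cases $\partial_hP(x,y)=0$, so $h=0$.

\subsubsection{Proof of Lemma \ref{lem:prod}}

We express $K$ through a product of operators that are close to having rank one, and we control this product by an invariant cone. The use of cones in a complex neighbourhood is in the spirit of Ruelle \cite{ruelle}. All constants below are independent of $k$, $s$, $\zeta$ and $(z_i)$.

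Let $W$ be the set of complex row vectors with $w\one=0$ and $\|w\|_1<1$. For $w\in W$ put
\[
n(t,w)=(\pi+w)M(t)\one,\qquad\Psi(t,w)=\frac{(\pi+w)M(t)}{n(t,w)}-\pi .
\]
We have $n(0,w)=1$. On a polydisc of fixed radius in $t$ we therefore have $|n-1|\le1/2$, $\|\Psi\|_1\le C$ and $\Psi\one=0$. By \eqref{eq:spec},
\[
\Psi P^s=\lambda^s(\Psi u)\,v+\Psi R^s .
\]
This vector has norm at most $C|\lambda|^s$, which is less than $1/2$ when $\eta$ is small, since $s$ is then large. Set $w_1=0$ and $w_{b+1}=\Psi(t^b,w_b)P^s$. Then $H_\vartheta=\prod_{b=1}^kn(t^b,w_b)$, which proves the bounds on $|H_\vartheta|$.

Let $\mathscr H$ be the space of bounded holomorphic functions on $W$, with the supremum norm. Let $A_b$ be the part of $A$ that belongs to block $b$, and define
\[
(\mathcal L_bf)(w)=\tau_b\left[A_b(t)\,f(\Psi(t,w)P^s)\right],\qquad g_b(w)=\tau_b\left[A_b(t)\log n(t,w)\right],\qquad e_b=\prod_{b'>b}\tau_{b'}A_{b'} .
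\]
Here $e_k=1$, $|e_b|\le C\beps\,|e_{b+1}|$ and $\|g_b\|\le C$. Apply $\tau_k,\tau_{k-1},\dots,\tau_1$ in this order to $A\sum_b\log n(t^b,w_b)$. This gives $K=f_1(0)$, where
\[
f_k=g_k,\qquad f_b=\mathcal L_bf_{b+1}+e_bg_b .
\]

For $f\in\mathscr H$, let $\Lambda f$ be the derivative of $f$ at $0$ in the direction $v$, so that $|\Lambda f|\le C\|f\|$. By Taylor's formula and the bounds $|\lambda|^2\le\rho$ and $\|R^s\|\le C\rho^s$,
\[
f(\Psi P^s)=f(0)+\lambda^s(\Psi u)\,\Lambda f+O(\rho^s\|f\|).
\]
Moreover $A_b=1+O(\beps)$ on the polydisc, and $\tau_b$ vanishes on constants. With $\psi_b(w)=\tau_b[\Psi(t,w)u]$, Cauchy's estimates give
\[
\mathcal L_bf=\lambda^s\left[(\Lambda f)\,\psi_b+O(\eta\|f\|)\right]\qquad\text{in }\mathscr H .
\]
We have $\|\psi_b\|\le C$, and direct differentiation shows that
\[
\Lambda\psi_b=\tau a\quad(1<b<k),\qquad\psi_1(0)=q\pi(x_0)u(x_0),\qquad\Lambda g_k=qv(x_0).
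\]

Put $c_b=\Lambda f_b$ and $N_b=\|f_b\|+|e_b|$. For $b<k$ we have obtained
\begin{equation}\label{eq:rec}
f_b=\lambda^s\left[c_{b+1}\psi_b+O(\eta N_{b+1})\right],\qquad|e_b|\le C\eta|\lambda|^sN_{b+1}.
\end{equation}
Choose a constant $C_2$ such that $N_k\le C_2|c_k|$ and $\|\psi_b\|+1\le C_2|\tau a|/2$ on $\mathscr U$. Suppose that $1<b<k$ and $N_{b+1}\le C_2|c_{b+1}|$. If $\eta$ is small enough, \eqref{eq:rec} gives
\[
c_b=\lambda^s(\tau a)\,c_{b+1}\,(1+O(\eta)),\qquad N_b\le|\lambda|^s|c_{b+1}|\,(\|\psi_b\|+1)\le C_2|c_b| .
\]
By induction these relations hold for all $1<b<k$. A last application of \eqref{eq:rec} gives
\[
f_1(0)=\lambda^s\,q\pi(x_0)u(x_0)\,c_2\,(1+O(\eta)).
\]
The $k-1$ factors $1+O(\eta)$ are ratios of non-vanishing holomorphic functions of $\vartheta$ that are real at real points. We take for $\mathcal E$ the sum of their principal logarithms.

\subsection{Proof of Theorem \ref{th:obllow}}\label{sec:pobllow}

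We construct outliers that compensate a change of $\lambda$ in all the cumulants up to order $k$. For complex weights $w(S)$ indexed by the non-empty subsets of $[n]$, define
\[
\Xi(w)=\sum_{\{S_1,\dots,S_m\}}w(S_1)\cdots w(S_m),\qquad\|w\|_*=\max_{i\in[n]}\sum_{S\ni i}|w(S)|e^{|S|},
\]
where the first sum runs over all families of pairwise disjoint sets, including the empty family. We use the theorem of Koteck\'y \& Preiss \cite{kp} in the following form (see Theorem 5.4 in \cite{fv}). If $\|w\|_*\le1$, the Taylor series of $\log\Xi$ at $0$ converges absolutely at $w$, and for each $i$ the moduli of its terms that involve a set containing $i$ add up to at most $1$. In particular $|\log\Xi(w)|\le n$.

Write $t_S=\prod_{i\in S}t_i$, and let $\Xi_w(t)$ be the value of $\Xi$ at the weights $w(S)t_S$. It is the multilinear part of $\exp\sum_Sw(S)t_S$. We say that a random vector $Y\in\{-1,1\}^n$ \emph{has weights} $w$ if $\E\prod_i(1+t_iY_i)=\Xi_w(t)$. Equivalently, $\mathbb P(Y=y)=2^{-n}\Xi_w(y)$ for all $y$. We need three facts.

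\emph{(i) Every real $w$ with $\|w\|_*\le1$ is the system of weights of a random vector.} Indeed, $\log\Xi_w(y)$ is a convergent real series, so $\Xi_w(y)>0$. The average of $\Xi_w(y)$ over $y$ is the constant term, which is $1$.

\emph{(ii) Suppose that $\mathbf X$ has weights $\kappa$, and that $\mathbf Z$ has weights $w$ and is independent of $(\mathbf X,\mathbf E)$. Then $\mathbf Y$ has weights $p^{|S|}\kappa(S)+\eps^{|S|}w(S)$.} Indeed, $\E\prod(1+t_iY_i)=\E\prod(1+pt_iX_i+\eps t_iZ_i)$ is the multilinear part of $\Xi_\kappa(pt)\,\Xi_w(\eps t)$.

\emph{(iii) There is a universal $\lambda_*\in(0,1)$ such that, for $\lambda,\lambda'\in[0,\lambda_*/2]$, the weights $\kappa_\lambda$ of the chain satisfy}
\begin{equation}\label{eq:kappa}
\big\|2^{|S|}\kappa_\lambda\big\|_*\le\frac12,\qquad\big\|2^{|S|}(\kappa_\lambda-\kappa_{\lambda'})\big\|_*\le\frac{|\lambda-\lambda'|}{\lambda_*}.
\end{equation}
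To see this, note that $\kappa_\lambda(S)$ is the coefficient of $t_S$ in the logarithm of
\[
\E\prod_i(1+t_iX_i)=\sum_{m\ge0}\ \sum_{i_1<j_1<\dots<i_m<j_m}\ \prod_{l=1}^m\lambda^{j_l-i_l}t_{i_l}t_{j_l}.
\]
This is the value of $\Xi$ when each interval $\{i,\dots,j\}$ with $i<j$ has weight $\lambda^{j-i}t_it_j$ and all other weights vanish. Choose $\lambda_*$ such that $4e^3\sum_{m\ge1}(m+1)(e\lambda_*)^m\le1$. The theorem of Koteck\'y \& Preiss then applies at $\lambda=\lambda_*$ and $t_i=2e$. Writing $\kappa_\lambda(S)=\sum_{m\ge1}\kappa^{(m)}(S)\lambda^m$, it gives
\[
\sum_{S\ni i}\sum_{m\ge1}|\kappa^{(m)}(S)|\,\lambda_*^m(2e)^{|S|}\le1\qquad\text{for all }i .
\]
Since $2^{-m}\le1/2$ and $m2^{1-m}\le1$, this implies \eqref{eq:kappa}.

\medskip
Now let
\[
k=\Big\lfloor\frac{\log n}{2\log(1/\eps)}\Big\rfloor,\qquad\delta=\frac{\lambda_*}8\,2^kn^{-1/2},\qquad\lambda=\frac{\lambda_*}4,\qquad\lambda'=\lambda+\delta .
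\]
We have $n^{-1/2}\le\eps^k$, so $\delta\le\lambda_*(2\eps)^k/8$ and $\lambda'\le\lambda_*/2$. Under the first hypothesis, the chain has parameter $\lambda$ and $\mathbf Z$ is uniform, that is, it has zero weights. Under the second, the chain has parameter $\lambda'$ and $\mathbf Z$ has weights
\[
w(S)=(p/\eps)^{|S|}(\kappa_\lambda-\kappa_{\lambda'})(S)\,\mathbf 1_{|S|\le k}.
\]
Such a $\mathbf Z$ exists by (i), because \eqref{eq:kappa} gives $\|w\|_*\le(2\eps)^{-k}\delta/\lambda_*\le1$. By (ii), the weights of $\mathbf Y$ under the two hypotheses are $w_0=p^{|S|}\kappa_\lambda$ and $w_0+w_1$, where $w_1=p^{|S|}(\kappa_{\lambda'}-\kappa_\lambda)\mathbf 1_{|S|>k}$. They satisfy
\[
\|w_0\|_*\le\frac12,\qquad\|w_1\|_*\le\frac{2^{-k}\delta}{\lambda_*}=\frac1{8\sqrt n}.
\]

Let $f(x)=\E_0\log\Xi_{w_0+xw_1}(\mathbf Y)$, where $\E_0$ refers to the first hypothesis. This function is holomorphic and bounded by $n$ on the disc $|x|<4\sqrt n$. Moreover $f'(0)=0$, because $\sum_y\Xi_{w_0+xw_1}(y)$ does not depend on $x$. By Cauchy's estimates, the Kullback-Leibler divergence between the two laws of $\mathbf Y$ is
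\[
f(0)-f(1)\le n\sum_{j\ge2}(4\sqrt n)^{-j}\le\frac18 .
\]
Their total variation distance is thus at most $1/4$, and every estimator has risk at least $3\delta/8$ under one of the two hypotheses. This risk is an average over the values of $\mathbf Z$, so it is at least as large for some deterministic sequence of outliers. Finally,
\[
\delta\ge\frac{\lambda_*}{16}\,n^{-\frac12+\frac{\log2}{2\log(1/\eps)}},
\]
which proves the theorem.

\end{document}
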